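# A short proof of the Lyons–Xu signature inversion theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyons and Xu showed that a naturally parametrized $C^1$ path in $\mathbb R^d$ can be approximated in Lipschitz norm, with an explicit error, by a $k$-piece polygon computed from about $dk^3\log k$ levels of its signature. We give a one-page proof, valid in every dimension. The direction of each edge, signs included, is obtained by normalizing a plain sum of signature coefficients of the single level $2dk^2+1$. The path-dependent constant in their error bound is replaced by $3$. The only outside result used is a standard tail bound for uniform random variables.

## 1. Setting and known results

Throughout, $|\cdot|$ is the $\ell^1$ norm on $\mathbb R^d$. The path $\gamma:[0,1]\to\mathbb R^d$ is $C^1$ and at *natural parametrization*, meaning that $|\dot\gamma_t|\equiv L>0$. The modulus of continuity of its derivative is
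$$\delta(s)=\sup_{|t-u|\le s}|\dot\gamma_t-\dot\gamma_u|.$$
Level $N$ of the signature consists of the numbers
$$C(w)=\int_{0<u_1<\dots<u_N<1}\dot\gamma^{c_1}_{u_1}\cdots\dot\gamma^{c_N}_{u_N}\,du_1\cdots du_N,$$
where $w=c_1\cdots c_N$ runs over the words of length $N$ in the letters $1,\dots,d$.

Let $\tilde w$ be a shortest nonempty word with $C(\tilde w)\ne0$, and let $m$ be its length. Put
$$\epsilon_k=\sqrt2\left(\sqrt{\frac{(d-1)\,\delta(1/k)}{L}}+\frac1{\sqrt k}\right),\qquad \eta_k=\delta(3\epsilon_k)+\frac L{\sqrt k},\qquad \kappa=\frac{L^m}{(m-1)!\,|C(\tilde w)|}.$$

**Theorem A** (Lyons–Xu [1, Theorems 1.4, 4.17 and 5.1]). *From the signature up to level $2dk^3\log k+k$, one can explicitly construct a naturally parametrized path $\tilde\gamma$ with $k$ linear pieces such that the following hold wherever $\dot{\tilde\gamma}_t$ is defined.*

1. *If $k\ge2d$ and $\eta_k<L/(16(d+1)\kappa)$, then each coordinate of $\dot\gamma_t-\dot{\tilde\gamma}_t$ has absolute value less than $8(d+1)(1+2\kappa)\eta_k$.*
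2. *If $d=2$, $k\ge4$ and $\eta_k<L/(32\kappa)$, then $|\dot\gamma_t-\dot{\tilde\gamma}_t|<16(1+2\kappa)\eta_k$.*

The proof in [1] recovers unsigned directions, then signs, then length. It passes through fourteen auxiliary results for $d=2$, and the case of general $d$ is outlined.

I know of no other proof of Theorem A. The related results either treat other classes of paths or have different conclusions:

- Chang, Duffield, Ni and Xu [2] simplify the reconstruction for monotone paths.
- Hyperbolic development [3] and the insertion method [4, 5] have reconstruction guarantees for piecewise linear paths.
- Geng [6] reconstructs tree-reduced rough paths, but uses the whole signature.
- The recent elementary proof [7] of the Hambly–Lyons uniqueness theorem [8] and the recent proof of the length conjecture [9] concern uniqueness and length, not reconstruction from a truncated signature.

## 2. The new result

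Call a word **even** if every letter occurs in it an even number of times. Fix an integer $k\ge3$ and an even integer $n\ge2dk$, and put $N=kn+1$. The smallest choice is $N=2dk^2+1$.

For $j=1,\dots,k$, define a vector $v_j\in\mathbb R^d$ by
$$v_j^{\,c}=N!\sum_{w_1,\dots,w_k}C(w_1\cdots w_j\;c\;w_{j+1}\cdots w_k),\qquad c=1,\dots,d,\tag{1}$$
where each $w_i$ runs over all even words of length $n$. Let $\tilde\gamma$ be the piecewise linear path starting at $0$ with
$$\dot{\tilde\gamma}_t=\tilde L\,\frac{v_j}{|v_j|}\quad\text{for }\frac{j-1}k<t<\frac jk,\qquad\text{where }\tilde L=|v_k|^{1/N}.\tag{2}$$
This is the entire construction. It uses only level $N$ of the signature and needs no knowledge of $L$ or $\delta$. The path $\tilde\gamma$ has constant speed $\tilde L$, so it is naturally parametrized.

**Theorem B.** *Let $r=\sqrt{\delta(2/k)/L+1/k}$, and suppose that $\delta(3r)\le L/3$. Then every $v_j$ is nonzero, and for all $1\le j\le k$ and $t\in[\frac{j-1}k,\frac jk]$,*
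$$\left|\dot\gamma_t-\tilde L\,\frac{v_j}{|v_j|}\right|\le3\,\delta(3r)+\frac{2L}k .$$

Section 4 shows that this implies Theorem A for every $k$ allowed there, with error less than $3\eta_k$. Formulas (1)–(2) replace the three-stage algorithm of [1], which we do not analyse.

**Credit for ingredients.** Summing over blocks with even letter counts comes from [1], where consecutive blocks are separated by extra letters. Writing the signature as an expectation over order statistics, and reading the length from an $N$-th root, go back to Hambly and Lyons [8]. The link with empirical processes is developed in [10]. Reading a tangent from one position in a word is the idea behind the insertion method [4, 5].

What is new is formula (1) and its analysis. The even blocks produce a weight that is nonnegative outside an event of negligible probability. Hence $v_j$ is essentially a positive combination of tangent vectors at times near $j/k$.

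## 3. Proof of Theorem B

### A positivity lemma

For $x_1,\dots,x_n\in\mathbb R^d$, put
$$K(x_1,\dots,x_n)=\sum_{c_1\cdots c_n\text{ even}}x_1^{c_1}\cdots x_n^{c_n}=2^{-d}\sum_{\sigma\in\{\pm1\}^d}\ \prod_{p=1}^n(\sigma\cdot x_p).\tag{3}$$
The second equality holds because the average of $\sigma_{c_1}\cdots\sigma_{c_n}$ over $\sigma$ is $1$ for an even word and $0$ otherwise. Since $|\sigma\cdot x|\le|x|$, we have $|K|\le1$ on unit vectors.

**Lemma.** *If $x_1,\dots,x_n$ are unit vectors with pairwise distances at most $h\le\frac13$, then $K(x_1,\dots,x_n)\ge2^{-d}(1-h)^n$.*

*Proof.* Choose $\tau\in\{\pm1\}^d$ with $\tau\cdot x_1=1$. Then $\tau\cdot x_p\ge1-h$ for all $p$. As $n$ is even, the products in (3) for $\sigma=\tau$ and $\sigma=-\tau$ are each at least $(1-h)^n$.

Again because $n$ is even, a negative product has factors of both signs. Its factors differ pairwise by at most $h$, so they all lie in $[-h,h]$. Since $n\ge d$, the negative products have total absolute value at most $2^dh^n\le(2h)^n\le(1-h)^n$. Subtracting this from $2(1-h)^n$ proves the claim. ∎

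### Step 1: $v_j$ as an expectation

The theorem is invariant under scaling of $\gamma$, so take $L=1$. Write
$$f=\dot\gamma,\qquad a=\delta(2/k),\qquad\omega=\delta(3r).$$
Then $r^2=a+1/k$. In particular $r\ge1/k$, and so $a\le\omega\le\frac13$.

Let $U_1<\dots<U_N$ be $N$ independent uniform points of $[0,1]$, arranged in increasing order. Their joint density is $N!$ on the simplex, so
$$N!\,C(c_1\cdots c_N)=\mathbb E\big[f^{c_1}(U_1)\cdots f^{c_N}(U_N)\big].$$
Put $T_i=U_{in+1}$ for $0\le i\le k$, and fix $j$. Summing over the words in (1) gives
$$v_j=\mathbb E\big[W f(T_j)\big],\qquad W=K_1\cdots K_k,\qquad |W|\le1.\tag{4}$$
Here $K_i$ is $K$ evaluated at the vectors $f(U_p)$, as $p$ runs over the $n$ positions occupied by $w_i$. These positions satisfy $(i-1)n+1\le p\le in+1$. Hence the times $U_p$ appearing in $K_i$ all lie in $[T_{i-1},T_i]$.

Let $F$ be the empirical distribution function of the $N$ points. The Dvoretzky–Kiefer–Wolfowitz inequality, with Massart's constant [11], states that
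$$\mathbb P\Big(\sup_{0\le t\le 1}|F(t)-t|>s\Big)\le2e^{-2Ns^2}\qquad(s>0).$$
At $T_i$, the function $F$ jumps from $in/N$ to $(in+1)/N$, and $i/k$ lies between these two values. So $D:=\max_i|T_i-i/k|$ is at most $\sup_t|F(t)-t|$, and
$$\mathbb P(D>s)\le2e^{-2Ns^2}.\tag{5}$$

### Step 2: the weight is essentially positive

Put
$$G=\{D\le r\},\qquad A=\mathbb E[W\mathbf 1_G],\qquad b=2^{-dk}(1-a)^N.$$
Since $T_i-T_{i-1}\le1/k+2D$, the lemma gives two bounds.

- On $G$, these gaps are at most $3r$. Taking $h=\omega$ gives $W\ge0$.
- On the smaller event $\{D\le\frac1{2k}\}$, they are at most $2/k$. Taking $h=a$ gives $W\ge b$.

By (5) and $N\ge2k^2$, the smaller event has probability at least $1-2/e>\frac14$. Therefore
$$A\ge b/4.\tag{6}$$
Now apply (5) with $s=r$. We have $2Nr^2\ge2Na+4dk$, and $e^{-2a}\le1-a$ because $a\le\frac13$. Also $2e^{-4}<\frac1{27}$. Hence
$$\mathbb P(G^c)\le2(1-a)^Ne^{-4dk}=2b\,(2e^{-4})^{dk}\le\frac{8A}{27^{k}}\le\frac A{2k}.\tag{7}$$

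### Step 3: direction and length

Let $t\in[\frac{j-1}k,\frac jk]$. On $G$ we have $W\ge0$ and $|T_j-t|\le r+1/k\le3r$. So (4) and (7) give
$$|v_j-Af(t)|\le\mathbb E\big[W\,|f(T_j)-f(t)|\,\mathbf 1_G\big]+\mathbb P(G^c)\le\Big(\omega+\frac1{2k}\Big)A.\tag{8}$$
Since $\omega+\frac1{2k}\le\frac12$ and $|f(t)|=1$, it follows that $|v_j|\ge A/2\ge b/8>0$.

Put $z=v_j/A$. Normalizing $z$ moves it by $\big||z|-1\big|\le|z-f(t)|$. Thus, by (8),
$$\left|\frac{v_j}{|v_j|}-f(t)\right|\le2|z-f(t)|\le2\omega+\frac1k.\tag{9}$$
Taking $j=k$, we have $b/8\le|v_k|\le1$. As $(dk+3)/N\le1/k$, this gives
$$1\ge\tilde L\ge(1-a)\,2^{-(dk+3)/N}\ge(1-a)\,2^{-1/k}\ge1-\omega-\frac1k.\tag{10}$$
Adding the errors in (9) and (10) gives $\big|\tilde L\,v_j/|v_j|-f(t)\big|\le3\omega+2/k$. ∎

## 4. Theorem A follows at full strength

The definition of the signature gives $|C(\tilde w)|\le L^m/m!$, so $\kappa\ge1$. Either hypothesis of Theorem A therefore implies $\eta_k<L/32$. In particular, $k\ge3$ and $\delta(3\epsilon_k)<L/3$.

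Next, $r\le\epsilon_k$. For $d\ge2$, the triangle inequality gives $\delta(2/k)\le2\delta(1/k)$, so
$$r^2\le\frac{2\delta(1/k)}L+\frac1k\le\epsilon_k^2.$$
For $d=1$, the derivative is constant, so $\delta\equiv0$ and $r^2=1/k\le\epsilon_k^2$.

Theorem B therefore applies with $n=2dk$, and gives
$$|\dot\gamma_t-\dot{\tilde\gamma}_t|\le3\,\delta(3\epsilon_k)+\frac{2L}k<3\eta_k .$$
This is smaller than both bounds in Theorem A. The only level used is $2dk^2+1\le2dk^3\log k+k$. ∎

## 5. Remarks

**What has been removed.** In [1], unsigned directions are located as the peaks of binomial distributions. Letters are inserted between the blocks to obtain a closed formula, and they must then be chosen to avoid cancellation. The signs require another signature level and another concentration argument. The length requires a comparison with a low-order coefficient, which introduces $\kappa$. Here the single estimate (8) gives directions, signs and length together, in every dimension.

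**The sharp tail bound is only a convenience.** Hoeffding's inequality for a binomial variable [12] is enough to prove Theorem A. It says that, for fixed $x\in[0,1]$, each of the events $F(x)-x\ge s$ and $F(x)-x\le-s$ has probability at most $e^{-2Ns^2}$.

If $T_i<i/k-s$, the first event occurs at $x=i/k-s$. If $T_i>i/k+s$, the second occurs at $x=i/k+s$. A union bound thus gives (5) with an extra factor $k+1$.

Now take $n=2dk^2$. Both uses of (5) in Step 2 remain valid, because for $k\ge3$,
$$2(k+1)e^{-k}\le2/e\qquad\text{and}\qquad(k+1)e^{-4dk^2}\le e^{-4dk}.$$
The rest of the proof is unchanged. The level becomes $2dk^3+1$, which is still within the range allowed by Theorem A.

**Rate in terms of the level.** Suppose $\dot\gamma$ is $\alpha$-Hölder with $0<\alpha\le1$. Both theorems then give error $O(k^{-\alpha^2/2})$. In terms of the highest level $N$ used, this is $O\big((N/\log N)^{-\alpha^2/6}\big)$ for Theorem A and $O(N^{-\alpha^2/4})$ for Theorem B with $n=2dk$. This confirms the expectation in [1, Remark 1.5] that the truncation level can be lowered. No optimality is claimed.
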